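\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capa}{cap}

\title{Dimension-Free Spectral Analysis of Tensor Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
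Kwok, Lau and Ramachandran showed that a nearly balanced operator with a spectral gap can be scaled to a balanced one, and proposed extending this to other group actions. We give an extension to tensors of every order in which the hypothesis does not involve the dimensions. A tensor with a two-sided spectral gap can be scaled exactly to any marginals within a factor $1\pm\eps$ of its own, for all $\eps$ below a constant depending only on the order and the gap. Its capacity is $1-O(\eps^2)$, and a tensor with the prescribed marginal spectra lies within squared distance $O(\eps^2)$. For uniform marginals in dimension $n$, Newton's method reaches accuracy $\eta$ in $O(n\log(1/\eta))$ iterations.

For actions of degree $k$, a one-sided gap suffices if and only if it exceeds $\frac12(\sqrt{k-1}-1)^2$. This criterion extends to products of classical groups. We also show that two features of operator scaling are lost when $k\ge3$: the scaling matrices can have condition number $\exp(n^{\Omega(1)})$, and the gradient flow has no dimension-free linear rate. In place of condition numbers, the proofs use an $L^1$ Poincar\'e inequality for sums of local observables.
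\end{abstract}

\section{Introduction}

The input to the tensor scaling problem is a tensor $v\in\C^{n_1}\otimes\cdots\otimes\C^{n_k}\otimes\C^r$. The task is to change basis in the first $k$ factors so that their reduced density matrices take prescribed values. The case $k=2$ is operator scaling~\cite{Gurvits,GGOW}, with $r$ Kraus operators. For $k\ge3$ the problem contains the null cone problem for tensors and the one-body quantum marginal problem~\cite{BGOWW,BFGOWW18}.

We use a formulation that also covers polynomials and hypergraphs. Fix positive integers $k_1,\dots,k_m$ with sum $k\ge2$, and let
\[
V=(\C^{n_1})^{\otimes k_1}\otimes\cdots\otimes(\C^{n_m})^{\otimes k_m}\otimes\C^r .
\]
We call $a\in\{1,\dots,m\}$ a \emph{party}, and the $k$ factors other than $\C^r$ the \emph{legs}. Let $\A_a$ be the algebra of block diagonal $n_a\times n_a$ matrices with some fixed block sizes, for example all matrices or the diagonal ones. Let $G$ and $\cH$ be the invertible and the Hermitian elements of $\A=\bigoplus_a\A_a$.

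An element $g\in G$ acts by $g_a$ on every leg of party $a$. For $X\in\A$, let $\pi(X)$ be the sum over all legs of $X_a$ acting on that leg alone, where $a$ is the party of the leg. The \emph{marginal} of $v$ is the element $\rho(v)\in\cH$ with
\[
\tr(\rho(v)X)=\inner{v}{\pi(X)v}\qquad\text{for all }X\in\A .
\]
Ordinary tensor scaling is the case where $m=k$ and each $\A_a$ is a full matrix algebra. Throughout, the input $v$ is a unit vector and $\rho=\rho(v)$ is positive definite. Note that $\tr\rho_a=k_a$.

\begin{definition}[Tensor Scaling Problem]
Given $v$ and a target $q\in\cH$ with $\tr q_a=k_a$ for all $a$, find $g\in G$ with $\rho(gv)=q$. The target is \emph{$\eps$-close} if $(1-\eps)\rho\preceq q\preceq(1+\eps)\rho$, and \emph{uniform} if $q_a=(k_a/n_a)I$ for all $a$.
\end{definition}

\subsection{Previous Work}

Alternating scaling solves the problem to accuracy $\eta$ in time polynomial in the input size and $1/\eta$~\cite{BGOWW,BFGOWW18}. Second order methods depend only on $\log(1/\eta)$, but pay for the logarithm of the condition number of the solution~\cite{CMTV,AGLOW,BFGOWW19}. For tensors of order three this logarithm can be exponentially large~\cite{FR}.

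Kwok, Lau and Ramachandran~\cite{KLR} introduced a spectral analysis for $k=2$. They consider an operator in dimension $n$ that is $\eps$-nearly balanced and has spectral gap $\lambda$, where $\lambda^2\ge C\eps\log n$. They prove that the gradient flow converges linearly and that the scaling matrices are close to the identity. They also bound both the loss in capacity and the squared distance moved by $O(\eps^2/\lambda)$. They pose the extension to general moment maps as a direction for further work. For square nonnegative matrices, He~\cite{He} recently gave a spectral criterion without the factor $\log n$.

For $k\ge3$ much less is known. The deterministic criteria that we are aware of~\cite{FORW,Ram} need $\eps$ to be inverse polynomial in $n$, or need a pseudorandomness hypothesis stronger than a spectral gap. For instance, the strong convexity argument of Franks, Oliveira, Ramachandran and Walter~\cite{FORW} needs $\eps\lesssim n^{-1/2}$. He and Cheng~\cite{HC} removed this loss for Gaussian tensors, using rotation invariance and Gaussian concentration.

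\subsection{Contributions}

We show that the spectral gap alone is enough, with no loss in the dimension.

\subsubsection*{Spectral Condition}

Call $X\in\cH$ \emph{centered} if $\tr(\rho_aX_a)=0$ for all $a$.

\begin{definition}[Spectral Gap]
The tensor $v$ has \emph{one-sided gap} $\lambda\in[0,k]$ if $\norm{\pi(X)v}^2\ge\lambda\tr(\rho X^2)$ for all centered $X$. It has \emph{two-sided gap} $\lambda\in(0,1]$ if, for all centered $X$,
\[
\lambda\tr(\rho X^2)\le\norm{\pi(X)v}^2\le(2-\lambda)\tr(\rho X^2).
\]
\end{definition}

These conditions compare the variance of a sum of local observables with the sum of their variances, and an eigenvalue computation checks them. For a balanced operator, both are the spectral gap condition of~\cite{KLR}. In ordinary tensor scaling, if observables on any two legs have correlation at most $\sigma<1/(k-1)$, then the two-sided gap is at least $1-(k-1)\sigma$.

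\subsubsection*{Scaling, Capacity and Distance}

For the uniform target, the capacity of $v$ is
\[
\capa_q(v)=\inf_{g\in G}\frac{\norm{gv}^2}{\prod_a|\det g_a|^{2k_a/n_a}}.
\]
For operators this is Gurvits's capacity, normalized as in~\cite{KLR}. Section~\ref{ss:cap} defines it for general targets. Put
\[
\lambda_k:=\tfrac12\big(\sqrt{k-1}-1\big)^2,\qquad\text{so that }\lambda_2=0\text{ and }\lambda_3=\tfrac32-\sqrt2<0.086 .
\]

\begin{theorem}[Dimension-Free Scaling]\label{t:main}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $v$ has two-sided gap $\lambda>0$, and $h=(\lambda/4k)^{10\ln k+21}$.
\item[(b)] $v$ has one-sided gap $\lambda>\lambda_k$, and $h=(\lambda-\lambda_k)/(k-\lambda_k)$.
\end{itemize}
Let $q$ be an $\eps$-close target with $\gamma:=\eps/h<1$. Then $\rho(gv)=q$ for some $g\in G$, and
\[
e^{-\gamma^2}\le\capa_q(v)\le1 .
\]
Moreover, the orbit $Gv$ contains a unit vector $w$ such that $\rho(w)$ is conjugate to $q$ by a unitary element of $G$ and $\norm{w-v}^2\le2\gamma^2/(1-\gamma)$.
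\end{theorem}

For $k=2$ the hypothesis in (b) is just $\eps<\lambda/2$. The resulting bounds are of order $\eps^2/\lambda^2$, so their dependence on $\lambda$ is weaker than in~\cite{KLR}. We have not tried to optimize the constant in~(a).

\subsubsection*{Convergence}

\begin{theorem}[Algorithms]\label{t:alg}
Assume the hypotheses of Theorem~\ref{t:main}, and let $q$ be scalar on each block of $\A$. Let $\rho_{\min}$ be the least eigenvalue of $\rho$ and put $D=\max\{1,\,4\gamma/((1-\gamma)h\rho_{\min})\}$. Let $0<\eta<1$.
\begin{enumerate}
\item A trust region Newton method finds $g$ with $\norm{\rho(gv)-q}_F\le\eta$ in $\lceil 6kD\ln(2k/\eta)\rceil$ iterations.
\item For ordinary tensor scaling with the uniform target, alternating scaling brings every marginal within $\eta$ of its target in trace norm in at most $2\gamma^2/\eta^2$ steps.
\end{enumerate}
\end{theorem}

For fixed $k$ and $\lambda$, with $\eps\le h/2$ and the uniform target in dimension $n$, the first bound is $O(n\log(1/\eta))$. The second does not depend on $n$.

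\subsubsection*{Lower Bounds}

The constants in Theorem~\ref{t:main}(b) are exact.

\begin{theorem}[Sharp Threshold]\label{t:sharp}
Let $k\ge3$, let $\lambda_k\le\lambda<k-1-\sqrt{k-1}$, and let $(\lambda-\lambda_k)/(k-\lambda_k)<\eps<1$. There is an instance with one party and diagonal $\A$ that has one-sided gap $\lambda$ and an $\eps$-close target which no sequence of scalings approaches.
\end{theorem}

Taking $\lambda=\lambda_k$ shows that a one-sided gap gives a dimension-free theorem if and only if it exceeds $\lambda_k$. Next, the other two conclusions of~\cite{KLR} are false for tensors. Their gradient flow reads
\begin{equation}\label{e:flow}
\tfrac{d}{dt}v=\pi(E)v,\qquad E_a=\norm{v}^2I-n\rho_a(v),\qquad\text{with error }\ \Delta=\tfrac1n\textstyle\sum_a\norm{E_a}_F^2 .
\end{equation}

\begin{theorem}[Condition Number and Gradient Flow]\label{t:cond}
For every $k\ge3$ and $0<\lambda<1$ there is $\theta>0$ such that the following holds for infinitely many $n$ and all $0<\eps\le1$. There is an instance $v\in(\C^n)^{\otimes k}\otimes\C^r$ of ordinary tensor scaling, with two-sided gap $\lambda$ and $\eps$-close uniform target, such that:
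\begin{enumerate}
\item in every solution $g$, each $g_a$ has condition number at least $\exp(\eps n^\theta/8k)$;
\item if $\mu>0$ and $\Delta(t)\le\Delta(0)e^{-\mu t}$ for all $t\ge0$, then $\mu\le16k(1+\ln n)/(\eps n^\theta)$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

Theorem~\ref{t:main} places a box of constant relative size inside the moment polytope of a tensor with a gap. It also bounds the squared distance in the tensor Paulsen problem by $O(\eps^2)$ for such tensors. In the diagonal case it gives a spectral Hall theorem for fractional perfect matchings in hypergraphs, and hence fractional triangle decompositions of local spectral expanders. Part~(b) extends to all rational representations of products of general linear, orthogonal and symplectic groups.

\subsection{Techniques}

\subsubsection{Comparison with Previous Techniques}

The analyses in~\cite{KLR,FORW,HC} show that the solution stays near the identity in operator norm, so that the spectral gap survives. By Theorem~\ref{t:cond}, no argument of this kind can prove Theorem~\ref{t:main}. We use the gap only at the input, and control the scaling in a weighted trace norm.

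Several ingredients are standard. Scalings are obtained by norm minimization as in Kempf and Ness~\cite{KN}, with triangular matrices for nonuniform targets as in~\cite{Franks,BFGOWW18}. The algorithms and their progress estimates come from~\cite{CMTV,AGLOW,BFGOWW19} and~\cite{GGOW,BGOWW}; what we supply is the bounds on the diameter and the capacity. Passing between Poincar\'e inequalities by signed powers is Matou\v{s}ek's extrapolation method for graphs~\cite{Mat,dLdlS}. Tran~\cite{TranComm} uses signed square roots in a similar way for quantum expanders.

\subsubsection{Outline of the Analysis}

Measuring $X\in\cH$ on every leg gives real random variables $x_1,\dots,x_k$, and $\pi(X)$ corresponds to their sum $s$. The measurements commute, and $\cH$ is closed under functional calculus. So the gap controls $\Var\sum_i\phi(x_i)$ for \emph{every} function $\phi$. From this we deduce that $\E|s|\ge h\sum_i\E|x_i|$, after removing constants that cancel in $s$.

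For $k=2$, a signed square root preserves the relation $x_1+x_2=0$. For $k\ge3$ it does not preserve $s=0$, and the size of the defect is the threshold $\lambda_k$. For small two-sided gaps we use a different fact: numbers that sum to zero satisfy the polygon inequality. With the upper spectral bound this excludes heavy tails, and the lower spectral bound handles the rest.

An $\eps$-close target changes the objective function by at most $\eps\sum_i\E|x_i|$. The objective therefore still grows in every direction, and it has a minimizer.

\subsection{Organization}

Section~\ref{s:prelim} has the preliminaries. Section~\ref{s:spectral} proves Theorems~\ref{t:main} and~\ref{t:alg}, Section~\ref{s:app} gives the applications, and Section~\ref{s:lower} proves the lower bounds.

\section{Preliminaries}\label{s:prelim}

\subsection{Local Measurements}

Let $\cZ=\{(c_aI)_a: c_a\in\R,\ \sum_ak_ac_a=0\}$. For $Z\in\cZ$ we have $\pi(Z)=0$ and $\tr(\rho Z)=\tr(qZ)=0$. Define
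\[
N(X):=\min_{Z\in\cZ}\tr(\rho\,|X-Z|).
\]

Given $X\in\cH$, the $k$ summands of $\pi(X)$ are commuting Hermitian operators. Sample their joint eigenvalues in the state $v$, and permute the outcomes within each party uniformly at random. We call the result $(x_1,\dots,x_k)$ the \emph{outcomes} of $X$, and we write $s=\sum_ix_i$. Outcomes in the same party have the same law. For every $\phi:\R\to\R$,
\[
\E\phi(s)=\inner{v}{\phi(\pi(X))v}\qquad\text{and}\qquad\sum_i\E\phi(x_i)=\tr(\rho\,\phi(X)).
\]
Replacing $X$ by $X-Z$ with $Z\in\cZ$ shifts the outcomes by constants, and changes neither $s$ nor $N(X)$.

\begin{lemma}\label{l:measure}
Let $y_i=\phi(x_i)$ for any $\phi:\R\to\R$. If $v$ has one-sided gap $\lambda$, then
\begin{equation}\label{e:lower}
\Var\sum_iy_i\ge\lambda\sum_i\Var y_i .
\end{equation}
If $v$ has two-sided gap $\lambda$, then in addition
\begin{equation}\label{e:upper}
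\E\Big(\sum_iy_i\Big)^2\le(2-\lambda)\sum_i\E y_i^2+\Big(\sum_i\E y_i\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract a multiple of the identity from each $\phi(X_a)$ to get a centered $Y\in\cH$. Then $\norm{\pi(Y)v}^2=\Var\sum_iy_i$ and $\tr(\rho Y^2)=\sum_i\Var y_i\le\sum_i\E y_i^2$.
\end{proof}

\subsection{Capacity}\label{ss:cap}

In each block of $\A$, choose an orthonormal basis in which $q$ is diagonal with nondecreasing entries $q_j$. Let $B\subseteq G$ be the group of upper triangular elements with positive diagonal. For $g\in B$ define
\[
\chi(g)=\prod_jg_{jj}^{2q_j},\qquad f(g)=\norm{gv}^2-1-\ln\chi(g),\qquad\capa_q(v)=\inf_{g\in B}\frac{\norm{gv}^2}{\chi(g)} .
\]
For the uniform target this agrees with the earlier definition, by the QR decomposition. Since $\tr q=k$, minimizing $f$ over positive multiples of $g$ makes $gv$ a unit vector. Hence $\ln\capa_q(v)=\inf_Bf$. By the Cholesky decomposition, $g\mapsto X=\ln(g^*g)$ is a homeomorphism from $B$ to $\cH$.

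\begin{lemma}\label{l:triangular}
For $g\in B$ and $X=\ln(g^*g)$ we have $\ln\chi(g)\le\tr(qX)$. If $g$ minimizes $f$ on $B$, then $\rho(gv)=q$.
\end{lemma}

\begin{proof}
Consider one block, of size $d$. Let $M_j=\prod_{i\le j}g_{ii}^2$ be the $j$-th leading principal minor of $e^X$. Let $u_1,\dots,u_j$ be an orthonormal eigenbasis of the corresponding submatrix. By Jensen's inequality,
\[
\ln M_j=\sum_{i\le j}\ln\inner{u_i}{e^Xu_i}\ge\sum_{i\le j}\inner{u_i}{Xu_i}=\sum_{i\le j}X_{ii},
\]
with equality for $j=d$. So the contribution of the block to $\ln\chi(g)$ is
\[
q_d\ln M_d-\sum_{j<d}(q_{j+1}-q_j)\ln M_j\le\sum_jq_jX_{jj}.
\]
For the second claim, differentiate $f(e^{tY}g)$ at $t=0$. This gives $\operatorname{Re}\tr((\rho(gv)-q)Y)=0$ for all upper triangular $Y\in\A$ with real diagonal. As $\rho(gv)-q$ is Hermitian, it is zero.
\end{proof}

\section{Spectral Analysis of Tensor Scaling}\label{s:spectral}

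\subsection{Overview}

The main step is the following inequality. We prove it in Sections~\ref{ss:one} and~\ref{ss:two}, and derive the theorems from it in Sections~\ref{ss:exist} and~\ref{ss:alg}.

\begin{proposition}[$L^1$ Poincar\'e Inequality]\label{p:poincare}
Under either hypothesis of Theorem~\ref{t:main}, every $X\in\cH$ satisfies
\[
\inner{v}{|\pi(X)|\,v}=\E|s|\ge h\,N(X).
\]
\end{proposition}

For $x\in\R^k$, let $x_+$ be the sum of the positive entries and $x_-$ the absolute value of the sum of the negative entries. Thus $s=x_+-x_-$ and $\sum_i|x_i|=x_++x_-$.

\subsection{One-Sided Gap}\label{ss:one}

\begin{lemma}\label{l:root}
Let $x\in\R^k$ have sum $s$, and let $y_i=\sgn(x_i)\sqrt{|x_i|}$. Then
\[
\Big(\sum_iy_i\Big)^2\le\lambda_k\sum_i|x_i|+(k-\lambda_k)|s| .
\]
\end{lemma}

\begin{proof}
The right side equals $2\lambda_k\min(x_+,x_-)+k|s|$. By symmetry, assume $\sum_iy_i\ge0$. If no entry is negative, the claim is the Cauchy--Schwarz inequality. Otherwise at most $k-1$ entries are positive, so
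\[
0\le\sum_iy_i\le\sqrt{(k-1)x_+}-\sqrt{x_-}.
\]
If $x_+\le x_-$, the square is at most $2\lambda_kx_+$. If $x_+>x_-$, then $\sqrt{x_+x_-}\ge x_-$, and the square is at most $(k-1)(x_+-x_-)+2\lambda_kx_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poincare} in case (b)]
Replace $X$ by $X-Z$, where $Z\in\cZ$ minimizes $\tr(\rho|X-Z|^{3/2})$. Let $y_i=\sgn(x_i)\sqrt{|x_i|}$. The first order condition for $Z$ says that all the $y_i$ have the same mean $\bar y$. By~\eqref{e:lower} and $\lambda\le k$,
\[
\E\Big(\sum_iy_i\Big)^2\ge\lambda\sum_i\Var y_i+k^2\bar y^2\ge\lambda\sum_i\E y_i^2=\lambda\sum_i\E|x_i| .
\]
Lemma~\ref{l:root} now gives $(k-\lambda_k)\E|s|\ge(\lambda-\lambda_k)\sum_i\E|x_i|\ge(\lambda-\lambda_k)N(X)$.
\end{proof}

\subsection{Two-Sided Gap}\label{ss:two}

Put $\delta=1/(2\ln k+4)$ and $p=1+\delta$.

\begin{lemma}\label{l:polygon}
Let $x\in\R^k$ have sum $s$, let $T\ge1$, and let $z_i=\min(|x_i|,T)$. Then
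\begin{align}
2\sum_iz_i^{2p}&\le\Big(\sum_iz_i^p\Big)^2+4T^2|s|,\label{e:poly1}\\
2\sum_i|x_i|&\le\Big(\sum_i\sqrt{|x_i|}\Big)^2+|s|.\label{e:poly2}
\end{align}
\end{lemma}

\begin{proof}
Order the entries so that $z_1\ge z_2\ge\cdots$, and assume $z_1>0$. Truncation is subadditive, so $z_1\le\sum_{j\ge2}z_j+|s|$. Put $y_i=(z_i/z_1)^p$, $t=1-z_2/z_1$ and $e=|s|/z_1$. Then $1-y_2\le pt$. By the power mean inequality, together with $p\le2$ and $t\le1$,
\[
\sum_{j\ge3}y_j\ge k^{-\delta}\max(t-e,0)^p\ge k^{-\delta}(t^2-2e).
\]
Since $2y_2y_j\ge y_j^2$ for $j\ge3$, it follows that
\[
\Big(\sum_iy_i\Big)^2-2\sum_iy_i^2\ge-(1-y_2)^2+2\sum_{j\ge3}y_j\ge(2k^{-\delta}-p^2)t^2-4e\ge-4e .
\]
The last step uses $k^\delta p^2\le\exp(\delta(\ln k+2))<2$. Multiplying by $z_1^{2p}$ gives~\eqref{e:poly1}, as $z_1^{2p-1}\le T^2$.

For~\eqref{e:poly2}, note that $(\sum_i\sqrt{|x_i|})^2\ge(\sqrt{x_+}+\sqrt{x_-})^2\ge x_++x_-+2\min(x_+,x_-)$.
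\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poincare} in case (a)]
We may assume $N(X)>0$. Shift $X$ by an element of $\cZ$ so that the outcomes have a common median. Then rescale so that $\sum_i\E|x_i|=1$, which gives $N(X)\le1$. Define $T$ by $T^{2\delta}=800k^5/\lambda^5$. Then $1/(4T^2)\ge h$, so it suffices to derive a contradiction from
\[
\xi:=\E|s|\le1/(4T^2).
\]

\emph{Step 1: the tails are light.} Let $W=\sum_i\E z_i^{2p}$. By~\eqref{e:poly1} and~\eqref{e:upper},
\[
\lambda W\le\Big(\sum_i\E z_i^p\Big)^2+1 .
\]
Since $\sum_i\E z_i\le1$, H\"older's inequality gives $\sum_i\E z_i^p\le W^{\delta/(1+2\delta)}$. This exponent is at most $1/4$. So either $W\le1$ or $\lambda W\le2\sqrt W$, and in both cases $W\le4/\lambda^2$. Therefore
\[
P:=\sum_i\Pr[\,|x_i|>T\,]\le\frac{4}{\lambda^2T^{2+2\delta}} .
\]

\emph{Step 2: the bulk is near zero.} Let $u_i$ be the point of $[-T,T]$ nearest to $x_i$. If $u_i=x_i$ for all $i$, then $(\sum_iu_i)^2\le kT|s|$. In any case $(\sum_iu_i)^2\le k^2T^2$. Thus
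\[
\E\Big(\sum_iu_i\Big)^2\le\beta:=kT\xi+k^2T^2P\le\frac{k}{4T}+\frac{\lambda^3}{200k^3}\le\frac{\lambda^3}{100k^3}.
\]
Put $\omega=\sqrt{k\beta/\lambda}\le\lambda/(10k)$, and let $M$ be a common median of the $u_i$. By~\eqref{e:lower},
\[
\sum_i\E|u_i-M|\le\sum_i\sqrt{\Var u_i}\le\omega .
\]
Also $|\sum_i\E u_i|\le\sqrt\beta\le\omega$. Hence $k|M|\le2\omega$ and $\sum_i\E|u_i|\le3\omega$.

\emph{Step 3: contradiction.} By the Cauchy--Schwarz inequality, applied separately on $|x_i|\le T$ and on $|x_i|>T$, we have $\sum_i\E\sqrt{|x_i|}\le\sqrt{3k\omega}+\sqrt P$. Now~\eqref{e:poly2} and~\eqref{e:upper} give
\[
\lambda\le\Big(\sum_i\E\sqrt{|x_i|}\Big)^2+\xi\le6k\omega+2P+\xi\le0.6\lambda+\beta<\lambda .\qedhere
\]
\end{proof}

\subsection{Existence, Capacity and Distance}\label{ss:exist}

Let $\psi(s)=e^s-1-s$. For all real $s$ and $0\le\gamma<1$,
\begin{equation}\label{e:psi}
\psi(s)\ge\gamma|s|-\gamma^2,\qquad\psi(s)\ge\frac{s^2}{2+|s|},\qquad\psi(s)\ge(e^{s/2}-1)^2 .
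\end{equation}
For $s\ge0$ the first two follow from $\psi(s)\ge s^2/2$. For $s<0$, the minimum of $\psi(s)-\gamma|s|$ is $-\gamma-(1-\gamma)\ln(1-\gamma)\ge-\gamma^2$, and the second inequality is $e^{-|s|}\ge(2-|s|)/(2+|s|)$. The third is $e^{s/2}\ge1+s/2$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $g\in B$ and $X=\ln(g^*g)$. We have $-\eps\rho\preceq\rho-q\preceq\eps\rho$. Apply this to the positive and negative parts of $X-Z$, for $Z\in\cZ$, to get $|\tr((\rho-q)X)|\le\eps N(X)$. Also $\norm{gv}^2=\E e^s$ and $\E s=\tr(\rho X)$. So Lemma~\ref{l:triangular} and Proposition~\ref{p:poincare} give
\begin{equation}\label{e:coercive}
f(g)\ge\E\psi(s)+\tr((\rho-q)X)\ge\E\psi(s)-\gamma\,\E|s| .
\end{equation}
By~\eqref{e:psi}, $f\ge-\gamma^2$. Together with $f(I)=0$, this proves the capacity bounds.

Suppose $f(g)\le0$, and write $\xi=\E|s|$. The function $t^2/(2+t)$ is convex on $t\ge0$. So~\eqref{e:psi} and~\eqref{e:coercive} give $\xi^2/(2+\xi)\le\E\psi(s)\le\gamma\xi$. Hence $\xi\le2\gamma/(1-\gamma)$, and
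\begin{equation}\label{e:sublevel}
N(X)\le\frac{2\gamma}{(1-\gamma)h},\qquad\E\psi(s)\le\frac{2\gamma^2}{1-\gamma}.
\end{equation}
As a function of $X$, $f$ is continuous and invariant under translation by $\cZ$. Since $\rho\succ0$, the set $\{f\le0\}$ is compact modulo $\cZ$ by~\eqref{e:sublevel}. Thus $f$ has a minimizer $g$, and $\rho(gv)=q$ by Lemma~\ref{l:triangular}. Taking traces shows that $\norm{gv}=1$.

Finally, write $g=Ue^{X/2}$ with $U\in G$ unitary, and let $w=e^{\pi(X)/2}v$. Then $\rho(w)=U^*qU$, and $\norm{w-v}^2=\E(e^{s/2}-1)^2\le\E\psi(s)\le2\gamma^2/(1-\gamma)$.
\end{proof}

\subsection{Algorithms}\label{ss:alg}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Since $q$ is scalar on each block, $f$ extends to $G$ by $f(g)=\norm{gv}^2-1-\tr(q\ln(g^*g))$. Let $f^*\ge-\gamma^2$ be its minimum. For $w=gv$ and $H\in\cH$,
\[
f(e^{H/2}g)-f(g)=\ell(H)+\inner{w}{\psi(\pi(H))w},\qquad\text{where }\ \ell(H)=\tr((\rho(w)-q)H).
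\]
This expression is convex along every line through $H=0$. Put $Q(H)=\norm{\pi(H)w}^2$. Since $s^2/3\le\psi(s)\le s^2$ on $[-1,1]$,
\begin{equation}\label{e:model}
\ell(H)+\tfrac13Q(H)\le f(e^{H/2}g)-f(g)\le\ell(H)+Q(H)\qquad\text{for }\norm{H}_F\le1/k .
\end{equation}
The algorithm starts at $g=I$. In each iteration it finds the minimizer $H$ of the convex quadratic $\ell+Q/3$ on the ball $\norm H_F\le1/k$, and replaces $g$ by $e^{H/6}g$. It then rescales so that $\norm{gv}=1$, which does not increase $f$. By~\eqref{e:model}, the change in $f$ is at most $\frac13(\ell(H)+\frac13Q(H))\le0$.

So every iterate $g$ satisfies~\eqref{e:sublevel}, and so does a minimizer $g_*$. Up to translation by $\cZ$, both $\ln(g^*g)$ and $\ln(g_*^*g_*)$ therefore have Frobenius norm at most $D/2$. The triangle inequality for the affine invariant metric on positive definite matrices gives $H_*\in\cH$ with $\norm{H_*}_F\le D$ and $f(e^{H_*/2}g)=f^*$. Compare $H$ with $H_*/(kD)$, using~\eqref{e:model} and convexity:
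\[
\ell(H)+\tfrac13Q(H)\le-\frac{f(g)-f^*}{kD}.
\]
Thus $f-f^*$, which starts below $1$, shrinks by a factor $1-1/(3kD)$ in each iteration. Substituting $H=(q-\rho(w))/(2k^2)$ in~\eqref{e:model} shows that $\norm{\rho(w)-q}_F^2\le4k^2(f(g)-f^*)$. This proves the first claim.

Alternating scaling picks a party with $\norm{\rho_a(w)-I/n_a}_1>\eta$ and applies $(n_a\rho_a(w))^{-1/2}$ to it. This keeps $\norm w=1$ and lowers $f$ by $-\frac1{n_a}\ln\det(n_a\rho_a(w))$. By Pinsker's inequality, this is at least $\eta^2/2$. The total decrease is at most $\gamma^2$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Quantum Marginals and the Tensor Paulsen Problem}

\begin{corollary}
In ordinary tensor scaling, let $v$ and $h$ be as in Theorem~\ref{t:main}, and let $\eps\le h/2$. Let $\rho_{a,j}$ be the eigenvalues of $\rho_a$. Let $(q_{a,j})_j$ be probability vectors with $|q_{a,j}-\rho_{a,j}|\le\eps\rho_{a,j}$ for all $a,j$. Then some unit vector $w\in Gv$ has marginal spectra $(q_{a,j})_j$ and satisfies $\norm{w-v}^2\le4\eps^2/h^2$.
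\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} with $q_a$ diagonal in an eigenbasis of $\rho_a$.
\end{proof}

So the moment polytope of $v$ contains all these spectra, after sorting. If the uniform spectra are among them, then $v$ is outside the null cone and is within squared distance $O(\eps^2)$ of an exactly balanced tensor. A single eigenvalue computation certifies this.

\subsection{Fractional Matchings and Decompositions}

\begin{corollary}\label{c:hall}
Consider a $k$-uniform hypergraph with degrees $d_j>0$ and average degree $\bar d$. Suppose that, for some $\lambda\in(\lambda_k,k]$ and all real vectors $y$,
\[
\sum_{e}\Big(\sum_{j\in e}y_j\Big)^2\ge\lambda\sum_jd_jy_j^2 .
\]
If $|\bar d/d_j-1|<(\lambda-\lambda_k)/(k-\lambda_k)$ for all $j$, then the hypergraph has a fractional perfect matching.
\end{corollary}

\begin{proof}
Take one party and diagonal $\A$. Let $v$ be the normalized sum of one basis tensor for each edge. Then $\rho$ is proportional to the degree vector, and $v$ has one-sided gap $\lambda$. Scaling to the uniform target reweights the edges so that all degrees are equal.
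\end{proof}

Let $\mathcal T$ be a set of triangles in a graph, and let $d_e>0$ be the number of them containing the edge $e$. The \emph{link} of a vertex is the graph on the edges at that vertex, in which two are adjacent if they lie in a common triangle of $\mathcal T$.

\begin{corollary}
Suppose that every $d_e$ is within $20\%$ of the average, and that the normalized adjacency matrix of every link has least eigenvalue at least $-1/20$. Then $\mathcal T$ has nonnegative weights that sum to one at each edge.
\end{corollary}

\begin{proof}
We localize as in Garland's method~\cite{Garland}. If $A_u$ is the adjacency matrix of the link of $u$, then
\[
\sum_{T\in\mathcal T}\Big(\sum_{e\in T}y_e\Big)^2=\sum_ed_ey_e^2+\sum_uy^{\top}A_uy\ge0.9\sum_ed_ey_e^2 .
\]
Corollary~\ref{c:hall} applies with $k=3$, since $|\bar d/d_e-1|\le1/4<(0.9-\lambda_3)/(3-\lambda_3)$.
\end{proof}

Fractional decompositions of \emph{random} graphs and hypergraphs are studied by Joos and Smith~\cite{JS} and by Tran~\cite{TranFrac}, whose approach also starts from~\cite{KLR}. The corollary is deterministic and does not require the $d_e$ to grow.

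\subsection{Other Classical Groups}

Let $G\subseteq\mathrm{GL}_n(\C)$ be a block diagonal product of general linear, orthogonal and symplectic groups in their standard forms. Let $\cH$ be the Hermitian part of its Lie algebra. Let $V$ be a direct sum of tensor products of at most $k$ copies of $\C^n$ and its dual, and let $\pi$ be the action of the Lie algebra. Every rational representation of $G$ embeds in such a space.

For a unit vector $v\in V$, let $\nu$ be the sum of its reduced density matrices over all legs of all summands, transposed on the dual legs. Assume $\nu\succ0$. Let $\cZ$ consist of the central $Z\in\cH$ with $\pi(Z)v=0$.

\begin{theorem}
Let $\lambda_k<\lambda\le k$ and $h=(\lambda-\lambda_k)/(k-\lambda_k)$. Suppose that:
\begin{enumerate}
\item $\norm{\pi(Y)v}^2\ge\lambda\tr(\nu Y^2)$ for all $Y\in\cH$ with $\tr(\nu YZ)=0$ for every $Z\in\cZ$;
\item $|\inner{v}{\pi(X)v}|\le\gamma h\tr(\nu|X|)$ for all $X\in\cH$, where $\gamma<1$.
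\end{enumerate}
Then the moment map vanishes at some $w\in Gv$ with $\norm w^2\ge1-\gamma^2$ and $\norm{w-v}^2\le2\gamma^2/(1-\gamma)$.
\end{theorem}

\begin{proof}
Define the outcomes of $X\in\cH$ by first measuring the summand of $V$. Then measure $X$ on each ordinary leg and $-X^{\top}$ on each dual leg, and pad with zeros to length $k$. Define $N$ with $\nu$ in place of $\rho$.

The space $\cH$ is closed under odd functions. So $Y=\sgn(X)|X|^{1/2}$ lies in $\cH$, and its outcomes are $\sgn(x_i)\sqrt{|x_i|}$. After shifting $X$ by $\cZ$ to minimize $\tr(\nu|X|^{3/2})$, the first hypothesis applies to $Y$. Lemma~\ref{l:root} then gives $\E|s|\ge hN(X)$.

The second hypothesis gives $|\E s|\le\gamma hN(X)$. Hence $\norm{e^{\pi(X)/2}v}^2-1\ge\E\psi(s)-\gamma\E|s|$. As in Section~\ref{ss:exist}, the left side attains its minimum over $\cH$, and $w=e^{\pi(X)/2}v$ satisfies the two bounds. By the polar decomposition of $G$, $w$ has least norm in its orbit. Thus $\inner{w}{\pi(H)w}=0$ for all $H\in\cH$.
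\end{proof}

\section{Lower Bounds}\label{s:lower}

Write $b=k-1\ge2$. Both constructions use the identity $(-b)^{j+1}+b(-b)^j=0$.

\subsection{The Threshold}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Up to normalization, a diagonal instance with one party is a weighted family of $k$-element multisets, which we call edges. The marginal is the vector of weighted degrees. Let $L$ be even, and take the vertices $0,\dots,L$. Put $\alpha=b-\sqrt b$ and $\beta=\sqrt b-1$, so that $\alpha+\beta=b-1$ and $\alpha-\beta=2\lambda_k$. There are two kinds of edges.
\begin{itemize}
\item For $0\le j<L$, the edge consisting of $j+1$ and $b$ copies of $j$ has weight $\omega_jb^{-j-1}$. Here $\omega_j=\alpha-\lambda>0$ for even $j$, and $\omega_j=\beta+\lambda$ for odd $j$.
\item For even $j$, the edge consisting of $k$ copies of $j$ has weight $\tau_jb^{-j}/k$. Here $\tau_j=\tau:=2(b-1)(\lambda-\lambda_k)/(k-\lambda)$ for $0<j<L$, and $\tau_0=\tau_L$ is a large constant independent of $L$.
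\end{itemize}
Set $\omega_{-1}=\omega_L=0$, and $\tau_j=0$ for odd $j$. The degrees are $\rho_j=b^{-j}(\omega_{j-1}+\omega_j+\tau_j)$. If $\tau_0$ is large enough, then $\rho_0\ge\sum_{j\ge1}\rho_j$.

\emph{The gap.} We have $(y_{j+1}+by_j)^2\ge-\beta y_{j+1}^2+b\alpha y_j^2$, because the difference is $\sqrt b\,(y_{j+1}+\sqrt b\,y_j)^2$. So the one-sided gap is at least $\lambda$ provided that
\[
(\alpha-\lambda)\omega_j+(k-\lambda)\tau_j\ge(\beta+\lambda)\omega_{j-1}\qquad\text{for all }j .
\]
This holds with equality for $0<j<L$. It is trivial for $j=0$, and it holds for $j=L$ because $\tau_L$ is large.

\emph{The target.} Let $x_j=(-b)^j$. The sum of $x$ over every edge is nonnegative. So every scaling, and every limit of scalings, has a marginal $\rho'$ with $\sum_j\rho'_jx_j\ge0$. Put $q_j=(1-\eps\sgn x_j)\rho_j$ for $j\ge1$, and choose $q_0$ so that $\sum_jq_j=\sum_j\rho_j$. This target is $\eps$-close. As $L\to\infty$,
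\[
\sum_jq_jx_j=\sum_j\rho_jx_j-\eps\sum_j\rho_j|x_j|+O(1)=\frac L2\Big(\tau-\eps\big(2(b-1)+\tau\big)\Big)+O(1).
\]
Since $\tau/(2(b-1)+\tau)=(\lambda-\lambda_k)/(k-\lambda_k)<\eps$, this is negative for large $L$.
\end{proof}

\subsection{Condition Number and Gradient Flow}

\begin{proof}[Proof of Theorem~\ref{t:cond}]
Let $R>2k$ be a large integer and let $L$ be odd. We put weights on $k$-tuples of \emph{types} in $\{0,\dots,L\}$. The tuple $(0,\dots,0)$ has weight $R^L$. For $0\le j<L$, each of the $k$ tuples with one entry $j+1$ and all other entries $j$ has weight $w_j=R^{L-1-j}$. The total weight is an integer $n\le2R^L$.

Let $n_j$ be the total weight of the tuples with first entry $j$. Write $\C^n=\bigoplus_j\C^{n_j}$, with projections $P_j$. Let $u$ be a purification of the mixed state
\[
\sum_{(j_1,\dots,j_k)}\frac{\mathrm{weight}(j_1,\dots,j_k)}{n}\ \frac{P_{j_1}}{n_{j_1}}\otimes\cdots\otimes\frac{P_{j_k}}{n_{j_k}} .
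\]
All marginals of $u$ equal $I/n$. Put $c=\ln(1+\eps)\ge\eps/2$, and let $X_a=\frac ck\sum_j(-b)^jP_j$ for every $a$. Let $v$ be the normalization of $e^{\pi(X)/2}u$. This multiplies the weight of $(0,\dots,0)$ by $1+\eps$ and leaves the other weights unchanged. So the uniform target is $\eps$-close for $v$.

\emph{The gap.} Let $Y$ be centered for $v$, and fix two parties $a\ne a'$. The expectation of $Y_a\otimes Y_{a'}$ is $\E F(j_a)F'(j_{a'})$, where $F(j)=\tr(P_jY_a)/n_j$ and $F'$ is defined in the same way from $Y_{a'}$. Here $\E F=0$ and $\E F^2\le\tr(\rho_aY_a^2)$.

Put $\tilde F=F-F(0)$ and $\tilde F'=F'-F'(0)$. A given type is nonzero with probability at most $2k/R$. So $(\E\tilde F)^2\le(2k/R)\,\E\tilde F^2$ and $\E\tilde F^2\le\E F^2/(1-2k/R)$. Each type $j\ge1$ has weight at least $w_{j-1}$, and $w_j=w_{j-1}/R$. Hence the Cauchy--Schwarz inequality gives
\[
|\E\tilde F(j_a)\tilde F'(j_{a'})|\le\Big(\frac2{\sqrt R}+\frac{k-2}R\Big)\big(\E\tilde F^2\cdot\E\tilde F'^2\big)^{1/2}.
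\]
The correlation of $Y_a$ and $Y_{a'}$ is therefore at most $\sigma=(2/\sqrt R+3k/R)/(1-2k/R)$ in absolute value. Fix $R$ so that $1-b\sigma\ge\lambda$. Then $v$ has two-sided gap $\lambda$, and by the same argument so does $u$. Put $\theta=\ln b/\ln R$, so that $b^L\ge n^\theta/2$.

\emph{The condition number.} Suppose the marginals of $gv$ are multiples of the identity. Write $g_ae^{X_a/2}$ as a scalar times a unitary times $e^{Y_a/2}$, with $Y_a$ Hermitian and traceless. The convex function $t\mapsto\inner{u}{e^{t\pi(Y)}u}$ has derivative zero at $t=0$ and at $t=1$. Hence $\pi(Y)u=0$, and the gap of $u$ forces $Y=0$. So $g_a$ is a scalar times a unitary times $e^{-X_a/2}$.

The least eigenvalue of $X_a$ is $-cb^L/k$. Also $\tr X_a=\frac nk\inner{u}{\pi(X)u}\ge0$. Therefore
\begin{equation}\label{e:big}
\ln\frac{\norm{g_a}_{\rm op}}{|\det g_a|^{1/n}}\ge\frac{cb^L}{2k}\ge\frac{\eps n^\theta}{8k},
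\end{equation}
which implies the first claim.

\emph{The flow.} Along~\eqref{e:flow} we have $v(t)=g(t)v$, where $g_a'=E_ag_a$ and $g(0)=I$. Since $\tr E_a=0$, we have $\det g_a=1$. Since $\frac d{dt}\norm{v(t)}^2=-2\Delta\le0$, we have $E_a\preceq I$.

Suppose $\Delta(t)\le\Delta(0)e^{-\mu t}$. As $\Delta(0)\le k\le n$, we get $\norm{E_a}_{\rm op}\le\sqrt{n\Delta}\le ne^{-\mu t/2}$. So $g(t)$ converges to an invertible $g$, and the marginals of $gv$ are multiples of the identity. The growth rate of $\ln\norm{g_a(t)}_{\rm op}$ is at most the largest eigenvalue of $E_a$, so
\[
\ln\norm{g_a}_{\rm op}\le\int_0^\infty\min\big(1,ne^{-\mu t/2}\big)\,dt=\frac{2(1+\ln n)}{\mu}.
\]
Comparing with~\eqref{e:big} proves the second claim.
\end{proof}

\end{document}
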